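\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\calO{{\mathcal O}}
\def\tM{{\widetilde M}}
\def\tomega{{\widetilde\omega}}
\def\ha{{\hat a}}
\def\hb{{\hat b}}
\def\ep{\varepsilon}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Symplectic rigidity of Bott manifolds]{Symplectic cohomological rigidity of Bott manifolds via pairs of circle actions}
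\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isomorphisms between the integral cohomology rings of symplectic Bott manifolds that preserve the symplectic class. We prove that every such isomorphism is induced by a symplectic deformation equivalence. We also prove that it is induced by a symplectomorphism, unless the Bott tower has a specific double arithmetic coincidence, which we call nesting. No condition is imposed on the symplectic class. In particular, strong symplectic cohomological rigidity holds for all Bott manifolds of real dimension six, and for all fiber products of Bott stages over a $\Q$-trivial base. The symplectomorphisms come from a flexible construction with non-commuting Hamiltonian circle actions, which also applies to manifolds whose complex structures are rigid.
\end{abstract}
\maketitle

\section{Introduction}

The cohomology ring is a coarse invariant, but for some manifolds with many symmetries it is complete. Masuda and Suh \cite{MS} asked whether it determines a smooth complete toric variety up to diffeomorphism. The main test case has been the class of {\bf Bott manifolds} \cite{GK}. These are the top spaces of sequences $B_n\to\dots\to B_0=\{\mathrm{pt}\}$ in which $B_k=\P(\calO\oplus L_k)$ for a line bundle $L_k$ on $B_{k-1}$. After partial results in \cite{MP,CM,I,CMM}, Choi, Hwang, and Jang \cite{CHJ} proved that every graded ring isomorphism between the integral cohomology rings of Bott manifolds is induced by a diffeomorphism. For general projective toric manifolds, Fu, Gong, Ivanov, and Li \cite{FGIL} recently found counterexamples.

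Pabiniak and Tolman \cite{PT} studied the symplectic version of the question: is a symplectic toric manifold determined by its integral cohomology ring together with the class of its symplectic form? The counterexamples in \cite{FGIL} are pairs of $\CP^1$ bundles over a common base, and the isomorphism between their rings matches K\"ahler classes with small fibers. So the answer is negative in general, and it is natural to focus on {\bf symplectic Bott manifolds}, that is, Bott manifolds with a torus invariant K\"ahler form.

Using toric degenerations, Pabiniak and Tolman gave a positive answer when the form is rational and the manifold is {\bf $\Q$-trivial}, meaning that it has the rational cohomology ring of $(\CP^1)^n$. Cho, Lee, Masuda, and Park \cite{CLMP} treated monotone Bott manifolds. See McDuff \cite{McD2} for earlier results.

Beyond these cases a new difficulty appears. Consider
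$$\P(\calO\oplus\calO(1,9))\quad\text{and}\quad\P(\calO\oplus\calO(3,3))$$
over $\CP^1\times\CP^1$. There is an isomorphism of their cohomology rings under which their K\"ahler cones overlap. Both complex structures are infinitesimally rigid, so neither manifold degenerates to the other. One can compare the symplectic forms by shrinking the fibers, but this changes the cohomology class, and cohomologous deformation equivalent forms need not be isotopic \cite{McD1}. Fanoe \cite{Fa} met the same problem for projective bundles over $\CP^s$ with $s>1$.

In this paper we overcome this difficulty. The real cohomology ring of a Bott manifold has generators $y_1,\dots,y_n$ and relations $y_k^2=t_k^2$, where $t_k=\frac12c_1(L_k)$. Different towers have the same ring because $y_k^2$ may have square roots other than $\pm t_k$. Roughly speaking, a tower is {\bf nested} if this happens at two different stages, and the coincidence at the upper stage depends on the relation of the lower one. The precise condition is Definition~\ref{def nested}. Our main result, restated below as Theorem~\ref{main theorem}, is the following.

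\begin{theorem-non}
Let $(M,\omega)$ and $(\tM,\tomega)$ be symplectic Bott manifolds, and let $F\colon\hh^*(M;\Z)\to\hh^*(\tM;\Z)$ be a graded ring isomorphism with $F([\omega])=[\tomega]$.
\begin{enumerate}
\item There is a diffeomorphism $f\colon\tM\to M$ inducing $F$ such that $f^*\omega$ and $\tomega$ are joined by a path of symplectic forms.
\item If $M$ is unnested, then $f$ can be chosen to be a symplectomorphism.
\end{enumerate}
\end{theorem-non}

By (1), $F$ always preserves Chern classes and Gromov--Witten invariants. In (2) the symplectic class is arbitrary: it may be irrational, and as close as we like to the boundary of the K\"ahler cone. We have not been able to remove the word ``unnested''; Remark~\ref{open} describes a case that remains open. However, the hypothesis is often automatic.

\begin{corollary}\label{cor intro}
Let $(M,\omega)$ be a symplectic Bott manifold. Assume that either
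\begin{enumerate}
\item $\dim_\R M\le6$, or
\item $\hh^2(M;\R)$ is spanned by classes whose squares lie in the subring generated by the degree two classes with square zero.
\end{enumerate}
Then for every symplectic toric manifold $(\tM,\tomega)$, every graded ring isomorphism $\hh^*(M;\Z)\to\hh^*(\tM;\Z)$ taking $[\omega]$ to $[\tomega]$ is induced by a symplectomorphism.
\end{corollary}

\begin{proof}
A symplectic toric manifold with the integral cohomology ring of a Bott manifold is symplectomorphic to a symplectic Bott manifold \cite[Proposition 3.7]{PT}. By Lemma~\ref{small}, $M$ is unnested, so the theorem applies.
\end{proof}

Condition (2) holds for every fiber product $\P(\calO\oplus L_1)\times_B\dots\times_B\P(\calO\oplus L_r)$ over a $\Q$-trivial Bott manifold $B$. The case $r=0$ with a rational form is the main theorem of \cite{PT}.

Here is the idea of the proof. If $t^2=t'^2$, then the classes $u=t+t'$ and $v=t-t'$ satisfy $uv=0$. Ordinarily, to twist a fiber by two line bundles one needs two commuting circle actions on it. If each point of the base has a neighborhood on which one of the two bundles is trivialized, then the actions need not commute. This is one way to view Ishida's theorem \cite[Theorem 3.1]{I}, which underlies the smooth classification; compare the strong zero-product pairs of \cite{FGIL}. To pass from $t$ to $t'$, we therefore turn one of two circle actions on the fiber $S^2$ upside down.

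The problem is to stay symplectic without enlarging the base. We build the manifold from the top of the tower downwards. At each step we lift a pair of circle actions on a manifold $\Phi$ to a pair of circle actions on a $\Phi$ bundle over $S^2$. The key point, Proposition~\ref{band}, is that the joint image of the two new Hamiltonians can be bounded almost as well as if the actions commuted. We end with a path of cohomologous symplectic forms, to which Moser's theorem applies.

{\bf Organization.} Section~\ref{sec pairs} contains the lifting construction. Section~\ref{sec bott} collects the algebra of Bott manifolds. In Section~\ref{sec construct} we combine the two to produce symplectomorphisms, and in Section~\ref{sec proof} we deduce the main theorem.

\section{Lifting pairs of circle actions}\label{sec pairs}

The goal of this section is Proposition~\ref{band}. We begin with its combinatorial core.

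Given $q=(a,b)\in\R^2$, let $\bar q=(-b,-a)$. Given $R\subset\R^2$, let
$$R^\nwarrow=R+(-\infty,0]\times[0,\infty),\qquad R^\searrow=R+[0,\infty)\times(-\infty,0].$$
Both sets are closed under coordinatewise maxima and minima. For integers $i$ and $a$, write $(i,a]$ for the set of integers $m$ with $i<m\le a$.

\begin{lemma}\label{sets}
Let $R\subset\R^2$ be a non-empty compact convex set with $\bar R=R$. There are finite sets $S(i,a),T(j,b)\subset\Z$, indexed by pairs of integers, with the following properties.
\begin{enumerate}
\item $|S(i,a)|=\max(a-i,0)$ and $S(i+1,a)\subseteq S(i,a)$, and likewise for $T$.
\item If $(a,b)\in R$, then $S(-b,a)=T(-a,b)=(-b,a]$.
\item Let $(a,b)\in R$. If $i\ge-b$ and $(i,j)\notin R^\nwarrow$, then $S(i,a)\subseteq T(j,b)$. If $j\ge-a$ and $(i,j)\notin R^\searrow$, then $T(j,b)\subseteq S(i,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The problem is symmetric under exchanging the two coordinates, exchanging $S$ and $T$, and replacing each $m\in\Z$ by $1-m$. We may assume that $a$ and $b$ do not exceed the maxima of the respective coordinates on $R$, since otherwise only (1) is required.

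Let $f(a)$ be the least integer with $(a,f(a))\in R^\nwarrow$, and let $g(b)$ be the least integer with $(g(b),b)\in R^\searrow$. Both functions are non-decreasing. Since $R^\nwarrow$ is invariant under $q\mapsto\bar q$,
\begin{equation}\label{galois}
f(i)\le-a\iff i\le-f(a).
\end{equation}
Since $R^\nwarrow$ contains the segment from $(-f(a),-a)$ to $(a,f(a))$,
\begin{equation}\label{rank}
f(a)-f(i)\ge a-i\quad\text{if }-f(a)\le i\le a.
\end{equation}

Call $a$ {\em late} if $f(a)>-a$. Put $S(i,a)=(i,a]$ unless $-f(a)<i<a$, which can only happen if $a$ is late. In the remaining cases we choose $S(i,a)$ with $a-i$ elements so that
\begin{equation}\label{growth}
S(i+1,a)\cup S(i,a-1)\subseteq S(i,a)\subseteq U_i:=T(f(i)-1,f(a)-1).
\end{equation}
(This rule is in the spirit of Fomin's growth diagrams \cite{Fo}.) The sets $T(j,b)$ are defined symmetrically; in particular, $T(j,b)=(-b,-j]$ unless $-g(b)<j<b$. We will check along the way that all the sets decrease in the first index and increase in the second.

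Let $a$ be late and $b=f(a)-1$. The vertical line through $a$ meets $R$, for otherwise it lies to the left of $R$, and then $(a,-a)\in R^\nwarrow$. It meets $R$ above height $b$, so $g(b)\le a$. This has two consequences. First, the sets $T(\cdot,b')$ with $b'\le b$ only require the sets $S(\cdot,a')$ with $a'<a$, so the recursion is well founded. Second, $T(-a,b)=(-b,a]$.

Now use downward induction on $i$, where $-f(a)<i<a$. The set $S(i+1,a)$ is empty or lies in $U_{i+1}\subseteq U_i$. If $-f(a-1)<i<a-1$, then $S(i,a-1)\subseteq U_i$ by \eqref{growth} for $a-1$. If $i\le-f(a-1)$, then $f(i)-1\le-a$ by \eqref{galois}, and so
$$S(i,a-1)=(i,a-1]\subseteq(-b,a]=T(-a,b)\subseteq U_i.$$
If $i=a-1$, then $S(i,a-1)$ is empty. Thus the union in \eqref{growth} lies in $U_i$. Its two terms have $a-i-1$ elements each and both contain $S(i+1,a-1)$, so it has at most $a-i$ elements. By \eqref{rank}, $|U_i|\ge a-i$. Hence $S(i,a)$ can be chosen.

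By \eqref{galois} we have $f(i)-1\ge-a$, so $S(i,a)\subseteq(-b,a]\subseteq S(-f(a),a)$. The other monotonicity statements follow from \eqref{growth} and the definition.

Claims (1) and (2) are now clear. For (3), we may assume that $i<a$. We have $j\le f(i)-1$ and $b\ge f(a)$, where $b$ now denotes the integer in (3). If $i>-f(a)$, use \eqref{growth}. Otherwise $j<-a$ by \eqref{galois}, and $S(i,a)\subseteq S(-b,a)=T(-a,b)\subseteq T(j,b)$.
\end{proof}

By a {\bf family} we mean a smooth bundle $\Phi$ of closed connected symplectic manifolds over a compact base, together with a smooth map $p\colon\Phi\to\R^d$ whose components Poisson commute. We assume that $p$ includes coordinates on the base. Brackets, flows, symplectomorphisms, and integrals are taken fiberwise. The Hamiltonian flow of a function $h$ is denoted by $\phi_h^x$.

\begin{definition}
A {\bf pair of order $N$} consists of two functions $a,b$ on $\Phi$ that commute with $p$, such that $\phi_a^{1/N}$ preserves $b$ and $\phi_b^{1/N}$ preserves $a$. A symplectomorphism of $\Phi$ is {\bf central} if it preserves $p$, $a$, and $b$. A function is {\bf central} if its flow is.
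\end{definition}

The basic example consists of the moment maps of two arbitrary circle actions, with $N=1$.

Give $\R^2$ coordinates $(\tau,\theta)$ and the area form for which the flow of $\tau$ is the translation $T^x\colon\theta\mapsto\theta+x$. We regard functions and maps on $\Phi$ as functions and maps on $\R^2\times\Phi$. As in Lalonde--McDuff \cite{LM}, we will build bundles over the sphere from regions between graphs in this product.

\begin{proposition}\label{band}
Let $(a,b)$ be a pair of order $N$. Assume that $(a,b)\in Q(p)$, where $Q(p)$ is a compact convex subset of the half-plane $\{a+b>0\}$ that depends continuously on $p$. Fix $\ep>0$.

Then there are a positive function $\rho$ on $\R\times\Phi$, a symplectomorphism $\Psi$ of $\R^2\times\Phi$ with $\theta\circ\Psi=\theta$ and $\tau\circ\Psi=\tau-\rho$, and smooth functions $\alpha,\beta$ on the {\bf band} $W=\{0\le\tau\le\rho\}$, with the following properties.
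\begin{enumerate}
\item Near $\tau=0$ we have $(\alpha,\beta)=(\tau-b,\tau-a)$. Near $\tau=\rho$ we have $(\alpha,\beta)=(\tau+a,\tau+b)\circ\Psi$.
\item The functions $\rho,\alpha,\beta$ are preserved by $T^{1/N}$ and by central maps. The map $\Psi$ commutes with central maps, preserves central functions, and satisfies $\Psi T^{1/N}=T^{1/N}\phi_a^{1/N}\phi_b^{1/N}\Psi$.
\item $\phi_\alpha^{1/N}=T^{1/N}\phi_b^{-1/N}$ and $\phi_\beta^{1/N}=T^{1/N}\phi_a^{-1/N}$.
\item $(\alpha,\beta)$ lies within $\ep$ of $R(p):=\conv\big(Q(p)\cup\overline{Q(p)}\big)$.
\item If $h$ is central and $\chi\colon\R\to\R$ is continuous, then the integrals of $h\chi(\alpha)$ and $h\chi(\beta)$ over $W\cap\{0\le\theta\le1\}$ are $\int_\Phi h\int_{-b}^a\chi$ and $\int_\Phi h\int_{-a}^b\chi$, respectively.
\end{enumerate}
Moreover, if $a$ and $b$ commute over a neighborhood of a closed subset $Z$ of the base, we can arrange that $\beta=\alpha+b-a$ over $Z$.
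\end{proposition}

\begin{proof}
Multiplying the symplectic forms, $\tau$, $a$, $b$, and $Q$ by one large constant does not change the flows. So we may assume that $a+b\ge100$ on $Q(p)$, and it is enough to prove (4) with $\ep$ replaced by an absolute constant. We write $O(1)$ for quantities bounded by an absolute constant. Put $\ha=a-1$ and $\hb=b-1$.

Choose a finite smooth partition of unity $\chi_\iota(p)$ and compact convex sets $R_\iota=\bar R_\iota$ such that
$$R(p)+[-10,10]^2\subseteq R_\iota\subseteq R(p)+[-12,12]^2$$
on the support of $\chi_\iota$. Let $S_\iota$ and $T_\iota$ be the sets that Lemma~\ref{sets} associates to $R_\iota$.

Fix an integer $L$ much larger than all the numbers that occur below. For $|m|\le L$, choose smooth functions $e_m(\theta)\ge0$ with period $1/N$ and mean $1$, whose supports in $[0,1/N]$ are disjoint intervals in the interior, arranged in the order of $m$. Write $e_S=\sum_{m\in S}e_m$.

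Let $\eta$ be the convolution of $\max(1-|x|,0)$ with an even non-negative bump function of integral one supported in $(-1,1)$. For any sequence $c_j$, the function $\sum_j\eta(x-j)c_j$ is a smoothing of its piecewise linear interpolation. Thus it is monotone if the sequence is, it reproduces affine sequences, and it involves only the $j$ with $|x-j|<2$.

\smallskip
{\em Step 1: the band.} Define
$$\gamma(\theta,x)=\sum_j\eta(x-j)\,e_{(-L,j]}(\theta)-L,\qquad\Gamma(\theta,x)=\int_0^\theta\gamma(\theta',x)\,d\theta'.$$
Then $\gamma$ is non-decreasing in $x$, and its mean in $\theta$ is $x$. Let
$$G_a=\Gamma(\theta,\ha)+\theta,\qquad G_b=-\Gamma(\theta,-\hb)+\theta,$$
and let $\Psi_a,\Psi_b$ be their time one flows. The map $\Psi_a$ fixes $\theta$, subtracts $\partial_\theta G_a$ from $\tau$, and acts on $\Phi$ by the flow of $a$ for time $\partial_x\Gamma(\theta,\ha)$. The map $\Psi_b$ is similar, with time $\partial_x\Gamma(\theta,-\hb)$. Both times increase by $1/N$ when $\theta$ does. Hence
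\begin{equation}\label{shift}
\Psi_aT^{1/N}=T^{1/N}\phi_a^{1/N}\Psi_a,\qquad\Psi_bT^{1/N}=T^{1/N}\phi_b^{1/N}\Psi_b.
\end{equation}

Fix $\theta$. Because the supports of the $e_m$ are ordered, there is an interval $I$ of length $6$ such that, on each side of $I$, the function $\gamma(\theta,\cdot)$ is constant and $\partial_x\Gamma(\theta,\cdot)$ is a constant in $\frac1N\Z$. Consider a level set of $a$ on which $\ha\in I$. There $-\hb$ lies to the left of $I$. So on this level set $\partial_\theta G_b$ is constant, and $\Psi_b$ acts on $\Phi$ by a fixed power of the central map $\phi_b^{1/N}$. The symmetric statement holds where $-\hb\in I$. Elsewhere both maps act by central maps. In every case, $\Psi_a$ and $\Psi_b$ commute, and each preserves both $\partial_\theta G_a$ and $\partial_\theta G_b$. Put
$$\Psi=\Psi_a\Psi_b,\qquad\rho=\partial_\theta G_a+\partial_\theta G_b=\gamma(\theta,\ha)-\gamma(\theta,-\hb)+2.$$
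Then
$$\Psi_b(W)=\{-\partial_\theta G_b\le\tau\le\partial_\theta G_a\},\qquad\Psi_a(W)=\{-\partial_\theta G_a\le\tau\le\partial_\theta G_b\}.$$
We will construct $\alpha$ in the first of these models of $W$, and $\beta$ in the second.

\smallskip
{\em Step 2: two foliations.} Suppressing $\theta$ and $p$ from the notation, let
$$d_1(x,z)=\sum_\iota\chi_\iota\sum_{i,j}\eta(x-i)\eta(z-j)\,e_{S_\iota(i,j)},$$
and define $d_2$ in the same way using $T_\iota$. By Lemma~\ref{sets}(1), these functions are non-increasing in $x$, vanish for $x\ge z+4$, and have mean $\max(z-x,0)+O(1)$. Let $(a,b)\in Q(p)$. By Lemma~\ref{sets}(2),
\begin{equation}\label{window}
\begin{aligned}
d_1(x,\ha)&=\gamma(\theta,\ha)-\gamma(\theta,x)&&\text{if }|x+\hb|\le3,\\
d_2(x,\hb)&=\gamma(\theta,-x)-\gamma(\theta,-\hb)&&\text{if }|x+\ha|\le3,
\end{aligned}
\end{equation}
and these identities persist for nearby values of the variables. By Lemma~\ref{sets}(3),
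\begin{equation}\label{compare}
\begin{gathered}
\text{if $x\ge4-\hb$ and $d_1(x,\ha)>d_2(x',\hb)$ for some $\theta$,}\\
\text{then $(x,x')$ is within $O(1)$ of $R(p)^\nwarrow$.}
\end{gathered}
\end{equation}

The lower left and upper right corners of the bounding box of $R_\iota$ lie in $R_\iota^\nwarrow\cap R_\iota^\searrow$. Parametrize the segment between them linearly by $r\in[0,1]$, and average using $\chi_\iota$. This gives a path $c(r)=(c_1(r),c_2(r))$ with increasing coordinates that stays within $O(1)$ of both $R(p)^\nwarrow$ and $R(p)^\searrow$. Coordinatewise, $c(0)\le(-b-10,-a-10)$ and $c(1)\ge(a+10,b+10)$.

Let $\max^*$ and $\min^*$ be smooth functions of two variables, non-decreasing in each, that agree with $\max$ and $\min$ when the variables differ by at least one. Put
\begin{align*}
A(r)&=\min{}^*\big(\max{}^*(c_1(r),-\hb),\,\ha+4\big),\\
B(r)&=\min{}^*\big(\max{}^*(c_2(r),-\ha),\,\hb+4\big).
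\end{align*}
In $\Psi_b(W)$, consider the graphs
\begin{equation}\label{leaves}
\tau=\partial_\theta G_a-d_1(A(r),\ha)-2(1-r),\qquad0\le r\le1.
\end{equation}
The derivative of the right side in $r$ is at least $2$. The right side equals $-\partial_\theta G_b+2r$ for $r$ near $0$, by \eqref{window}, and $\partial_\theta G_a-2(1-r)$ for $r$ near $1$. So the graphs foliate $\Psi_b(W)$.

On the graph with parameter $r$, define $\alpha$ to be the mean in $\theta$ of the right side of \eqref{leaves}. Then $\alpha=A(r)+O(1)$. Define $\beta$ in the same way from the graphs $\tau=\partial_\theta G_b-d_2(B(r),\hb)-2(1-r)$ in $\Psi_a(W)$.

Since $\partial_\theta G_a$ and $\partial_\theta G_b$ have means $a$ and $b$, claim (1) holds. Claim (2) follows from the formulas and \eqref{shift}. Over each point of $\Phi$, the function $\alpha+b$ on $\Psi_b(W)$ measures the area below a graph. Together with the same fact for $\beta+a$, this gives (5).

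\smallskip
{\em Step 3: the flows.} We first make a general observation. Let $q$ be a tuple of commuting functions on $\Phi$. Let $K(\tau,\theta,q)$ be defined by an equation $\tau=H(K,\theta,q)$, where $\partial_KH>0$ and $H$ has period $1/N$ and mean $K$ in $\theta$. The flow of $K$ preserves $K$ and $q$, and $\dot\theta=1/\partial_KH$. So $\theta$ advances by $1/N$ in time $\int_0^{1/N}\partial_KH\,d\theta=1/N$. Meanwhile, the point of $\Phi$ moves by the flows of the components of $q$ for the times $-\int_0^{1/N}\partial_qH\,d\theta=0$. Hence $\phi_K^{1/N}=T^{1/N}$.

Now consider $\alpha$ on $\Psi_b(W)$. Where $c_1(r)<2-\hb$, the function $A(r)$ does not involve $a$, and \eqref{window} turns \eqref{leaves} into $\tau=\gamma(\theta,A(r))-1+2r$. So there $\alpha$ has the form above with $q=(p,b)$. Its flow preserves $p$, $b$, and $r$, and therefore preserves this region.

Where $c_1(r)>1-\hb$, the function $A(r)$ does not involve $b$, so $\alpha$ has the form above with $q=(p,a)$. A trajectory that starts outside the first region never enters it, since that region is invariant in both time directions. Such a trajectory therefore stays in the second region.

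Thus the observation applies along every trajectory, and $\phi_\alpha^{1/N}=T^{1/N}$ on $\Psi_b(W)$. By \eqref{shift}, this is the first half of (3). The second half is symmetric.

\smallskip
{\em Step 4: the joint image.} Fix $z\in W$. Let $(a_-,b_-)$ and $(a_+,b_+)$ be the values of $(a,b)$ at $z$ and at $\Psi(z)$. Both lie in $Q(p)$. Since $\Psi_a$ preserves $a$ and $\Psi_b$ preserves $b$, the values at $\Psi_b(z)$ and $\Psi_a(z)$ are $(a_+,b_-)$ and $(a_-,b_+)$. These are the values used to form $A$ and $B$, respectively. Consequently, for all $r$,
\begin{equation}\label{clamp}
(A(r),B(r))=\min\big(\max(c(r),(-b_-,-a_-)),\,(a_+,b_+)\big)+O(1),
\end{equation}
and this point is within $O(1)$ of $R(p)^\nwarrow$.

Let $r$ and $r'$ be the parameters of the two graphs through $z$. Computing $\rho-\tau$ in both models gives
$$d_1(A(r),\ha_+)+2(1-r)=d_2(B(r'),\hb_+)+2(1-r').$$
We claim that $P:=(A(r),B(r'))$ is within $O(1)$ of $R(p)^\nwarrow$. If $r\le r'$, this follows from \eqref{clamp}, because $A(r)\le A(r')$. So let $r>r'$. By \eqref{window} and the invariance of $\rho$ under $\Psi_a$ and $\Psi_b$,
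$$d_2(B(r'),\hb_+)<d_1(A(r),\ha_+)\le d_1(-\hb_-,\ha_+)=\rho-2=d_2(-\ha_+,\hb_+).$$
Hence $B(r')>-\ha_+$. If $A(r)<4-\hb_+$, then up to $O(1)$ the point $P$ lies above and to the left of $(-b_+,-a_+)\in R(p)$. Otherwise \eqref{compare} applies. This proves the claim.

By symmetry, $P$ is also within $O(1)$ of $R(p)^\searrow$. Moreover, up to $O(1)$, it lies coordinatewise between the points $(-b_-,-a_-)$ and $(a_+,b_+)$ of $R(p)$. So an $O(1)$ neighborhood of $R(p)$ meets all four closed quadrants with vertex $P$. Being convex, it contains $P$. Since $(\alpha,\beta)=P+O(1)$, this proves (4).

\smallskip
{\em Step 5: the commuting case.} Over the part of the base where $a$ and $b$ commute, the level sets $\alpha+b=K$ and $\beta+a=K$ in $W$ are graphs $\tau=H_1$ and $\tau=H_2$. Here $H_1$ and $H_2$ are as in Step 3, with $q=(p,a,b)$, and they agree near the boundary of $W$.

Replace $H_2$ by $(1-e)H_2+eH_1$, where $e$ is a cutoff function on the base that is supported in this part and equals one on $Z$. Claims (1), (2), and (5) persist, and so does (3), by the observation in Step 3. At each point, the new value of $\beta$ lies between the old one and $\alpha+b-a$. Since $(\alpha,\alpha+b-a)$ lies on the segment from $(-b,-a)$ to $(a,b)$, claim (4) persists by convexity.
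\end{proof}

We also need an efficient way to turn a circle action on the sphere upside down. Give $\CP^1$ the Fubini--Study form of area one, and let $h=(|z_1|^2-|z_2|^2)/|z|^2$.

\begin{lemma}\label{flip}
For every $\ep>0$ there is a Hamiltonian flow $\psi^\nu$ on $\CP^1$ such that $h\circ\psi^1=-h$ and, for $0\le\nu\le1$,
$$|h-h\circ\psi^\nu|\le2\nu+\ep,\qquad|h+h\circ\psi^\nu|\le2(1-\nu)+\ep.$$
\end{lemma}

\begin{proof}
Let $d$ be the distance on the round unit sphere. Choose an area form $\Omega$ of total area one that is invariant under rotation about the vertical axis and has mass at least $1-\delta$ within $\delta$ of the equator. For $e$ on the equator, let
$$h_e(z)=1-2\,\Omega\big(\{z'\mid d(z',e)\le d(z,e)\}\big).$$
Then $h_{-e}=-h_e$, and $h_e=1-\frac2\pi d(\cdot,e)+O(\delta)$. The function $(1-h_e)/2$ is a Morse function with two critical points, and it measures the area enclosed by its level sets. So it generates a circle action, and $(S^2,\Omega,h_e)$ is isomorphic to $(\CP^1,h)$.

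Let $\psi^\nu$ be rotation by $\pi\nu$ about the vertical axis. Then $h_e\circ\psi^\nu=h_{e'}$, where $d(e',e)=\pi\nu$ and $d(e',-e)=\pi(1-\nu)$. Both estimates follow from the triangle inequality.
\end{proof}

\section{Symplectic Bott manifolds}\label{sec bott}

In this section we fix notation and compare Bott manifolds with isomorphic cohomology rings. For the standard facts that we recall, see \cite{GK} and \cite[Section 3]{PT}. In \cite{PT} the stages are numbered in the opposite order.

Let $V$ be a real vector space with basis $y_1,\dots,y_n$, and let $V_k$ be the span of $y_1,\dots,y_k$. A {\bf tower} is a sequence $t=(t_1,\dots,t_n)$ with $2t_k\in\Lambda_{k-1}$, where $\Lambda_k\subset V_k$ is the lattice generated by the $y_j+t_j$ with $j\le k$. It defines Bott manifolds $B_k=\P(\calO\oplus L_k)$ with $c_1(L_k)=2t_k$, and
$$\hh^*(B_k;\R)=\R[y_1,\dots,y_k]/(y_j^2-t_j^2),\qquad\hh^2(B_k;\Z)=\Lambda_k.$$
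The square-free monomials form a basis of this ring, and the integral cohomology is generated in degree two. Put $\Lambda=\Lambda_n$. Note that $\Lambda_k=\Lambda\cap V_k$, that $2y_k\in\Lambda$, and that the coefficient of $y_k$ in any element of $\Lambda_k$ is an integer.

The K\"ahler cone of $B_k$ is the open convex cone defined by $C_0=\{0\}$ and
\begin{equation}\label{cone}
C_k=\{\kappa+\lambda y_k\mid\lambda>0,\ \kappa\pm\lambda t_k\in C_{k-1}\}.
\end{equation}
By convexity $\kappa\in C_{k-1}$ in \eqref{cone}, so all coordinates of a K\"ahler class are positive.

Given $\kappa\in C_n$, define affine functions of $(\tau_1,\dots,\tau_n)$ by $\kappa_n=\kappa$ and
\begin{equation}\label{recursion}
\kappa_{k-1}=\kappa_k-\lambda_ky_k+(2\tau_k-\lambda_k)t_k,
\end{equation}
where $\lambda_k$ is the coefficient of $y_k$ in $\kappa_k$. Let
$$\Delta_k(t,\kappa)=\{(\tau_{k+1},\dots,\tau_n)\mid0\le\tau_j\le\lambda_j\text{ for all }j>k\}.$$
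This is the moment polytope of the fiber of $B_n\to B_k$. Let $M(t,\kappa)$ be the symplectic toric manifold with polytope $\Delta_0(t,\kappa)$, which is unique by Delzant's theorem \cite{De}. Its facets $\tau_j=0$ and $\tau_j=\lambda_j$ are dual to $y_j-t_j$ and $y_j+t_j$, and its symplectic class is $\kappa$.

Every symplectic Bott manifold has this form. Changing the sign of some $t_k$, or renumbering the stages so that $t$ remains a tower, does not change the manifold.

A {\bf null pair} is a pair $u,v\in V$ whose product vanishes in cohomology. As polynomials, we then have $uv=\sum c_k(y_k^2-t_k^2)$ for unique constants $c_k$. The set of $k$ with $c_k\ne0$ is the {\bf support} of the pair. The next lemma is a version of \cite[Proposition 3.4]{I}.

\begin{lemma}\label{null}
Let $(u,v)$ be a null pair of non-zero classes, and let $k$ be the largest element of its support. Then $u$ and $v$ are multiples of $y_k+s$ and $y_k-s$ for some $s\in V_{k-1}$. Moreover, $(t_k+s,t_k-s)$ is a null pair, and its support is obtained by removing $k$.
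\end{lemma}

\begin{proof}
Let $k$ be least such that $u,v\in V_k$, and write $u=cy_k+u'$ and $v=c'y_k+v'$. The terms of $uv$ that involve $y_k$ in the square-free basis give $cv'+c'u'=0$. If one of $c,c'$ were zero, then the corresponding class would vanish. So we can take $s=u'/c$. The claims follow from the identity $y_k^2-s^2=(y_k^2-t_k^2)+(t_k+s)(t_k-s)$.
\end{proof}

Define subspaces of $V$ by $E_0=0$ and
$$E_{r+1}=\operatorname{span}\{z\in V\mid z^2\in E_r\cdot E_r\},$$
where $E_r\cdot E_r$ is the span of the products in cohomology. The {\bf depth} of $y_j$ is the least $r$ with $y_j\in E_r$. The next lemma implies that ring isomorphisms permute the lines $\R y_j$, a fact due to Choi, Masuda, and Murai \cite[Proposition 4.1]{CMM}.

\begin{lemma}\label{depth}
Every $y_j$ has finite depth, and $E_r$ is spanned by the $y_j$ of depth at most $r$. If $z\notin E_r$ and $z^2\in E_r\cdot E_r$, then $z$ is a multiple of some $y_j$. If $y_j$ has depth $r+1$, then either $t_j\in E_r$, or $t_j$ is a multiple of some $y_i$ of depth $r+1$.
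\end{lemma}

\begin{proof}
Assume inductively that $E_r$ is spanned by some of the $y_j$ and contains the corresponding $t_j$. Renumber the stages so that these come first. If $z=cy_k+z'$ with $c\neq0$, $y_k\notin E_r$, and $z'\in V_{k-1}$, then $z^2\equiv2cy_kz'$ modulo $V_{k-1}\cdot V_{k-1}$. So $z^2\in E_r\cdot E_r$ forces $z'=0$. Applying this to $z=t_j$ gives the last claim and completes the induction. The first $y_k$ outside $E_r$ lies in $E_{r+1}$, so all depths are finite.
\end{proof}

Two towers $t$ and $t'$ with the same basis are {\bf equivalent} if, for all $k$, we have $t_k-t'_k\in\Lambda$ and $t_k^2=t_k'^2$ in cohomology. They then have the same lattices $\Lambda_k$ and the same rings $\hh^*(B_k)$. We denote their K\"ahler cones by $C_k$ and $C'_k$.

\begin{proposition}\label{common}
Let $F$ be a graded isomorphism between the integral cohomology rings of two symplectic Bott manifolds that preserves the symplectic class. After renumbering the stages, the two towers are equivalent and $F$ is the identity.
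\end{proposition}

\begin{proof}
Use $F$ to identify the rings. By Lemma~\ref{depth}, we can match the two bases so that $y'_j=q_jy_j$. Since the symplectic class $\kappa$ has positive coordinates in both bases, $q_j>0$.

Let $z_j$ be the primitive integral class on the ray through $y_j$. It is $y_j$ if $t_j\in\Lambda$, and $2y_j$ otherwise. Write $\kappa=\sum\ell_jy_j=\sum m_jz_j$. Suppose that $t_j=\frac d2z_i$ for an integer $d\ne0$. By \eqref{cone}, $m_i>\frac{|d|}2\ell_j$. Since $m_j=\ell_j$ if $d$ is even and $m_j=\ell_j/2$ if $d$ is odd, we get $m_i>m_j$. The same holds in the other tower, with the same numbers $m_j$.

Number the stages by increasing depth, and within each depth by decreasing $m_j$. By Lemma~\ref{depth}, both sequences remain towers. Now $y_k+t_k$ and $y'_k+t'_k$ both generate $(\Lambda\cap V_k)/(\Lambda\cap V_{k-1})$, so $q_k=1$. The claim follows.
\end{proof}

A tower is {\bf reduced} if no $t_j$ has the form $ay_k+bt_k$ with $a-b\in\Z$ and $|a|>|b|$. Since $2a\in\Z$, this does not depend on the sign of $t_k$. Taking $b=0$, we see that in a reduced tower no $t_j$ is a non-zero integer multiple of some $y_k$.

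\begin{lemma}\label{reduce}
Every tower can be turned into a reduced tower by finitely many replacements of $t_j=ay_k+bt_k$, as above, by $by_k+at_k$. Each replacement gives an equivalent tower whose K\"ahler cone contains the previous one.
\end{lemma}

\begin{proof}
The two classes have the same square and differ by $(a-b)(y_k-t_k)\in\Lambda$. A replacement decreases the absolute value of the leading coefficient $a\in\frac12\Z$ of $t_j$, possibly to zero, and it does not affect earlier stages. So the process terminates if we treat $j=1,\dots,n$ in turn.

By \eqref{cone}, for the last claim it is enough to show that $\kappa\pm\lambda(ay_k+bt_k)\in C_k$ implies $\kappa\pm\lambda(by_k+at_k)\in C_k$, for $\kappa\in V_k$ and $\lambda>0$. Write $\kappa=\kappa'+\ell y_k$. The first condition says that $\ell>\lambda|a|$, and that $\kappa'+xt_k\in C_{k-1}$ for $x=\ell\pm\lambda(a+b)$ and $x=-\ell\pm\lambda(a-b)$. This remains true when $a$ and $b$ are exchanged.
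\end{proof}

\begin{definition}\label{def nested}
Let $t$ be a reduced tower. An {\bf alternative} at stage $j$ is a class $t'\ne\pm t_j$, not a multiple of any $y_i$, such that $t'-t_j\in\Lambda$ and $t'^2=t_j^2$. Its support is the support of the null pair $(t_j+t',t_j-t')$.

A stage is {\bf resonant} if it has an alternative whose support has at least two elements. The tower is {\bf nested} if the support of some alternative contains a resonant stage. A Bott manifold is {\bf unnested} if its tower can be reduced, as in Lemma~\ref{reduce}, to a tower that is not nested.
\end{definition}

For example, the two threefolds in the introduction have $t_1=t_2=0$ and $t_3=\frac12(y_1+9y_2)$ or $\frac12(3y_1+3y_2)$. Each choice of $t_3$ is an alternative to the other, with support $\{1,2\}$. So the third stage is resonant, but the towers are not nested. An unnested tower may have any number of resonant stages.

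\begin{lemma}\label{small}
If $n\le3$, or if $E_2=V$, then the Bott manifold is unnested.
\end{lemma}

\begin{proof}
Both hypotheses survive reduction, so let the tower be reduced. Let $t'$ be an alternative at a stage $j$ of depth $r+1$. By Lemma~\ref{depth}, $t'\in E_r$. Also $t_j\in E_r$: otherwise $t_j=cy_i$ with $y_i$ of depth $r+1$, and $t_j-t'\in\Lambda$ forces $c\in\Z$, contrary to reducedness. Thus the support of $t'$ consists of stages of smaller depth than $j$. There are at least two stages of smaller depth, because $t'$ is not a multiple of any $y_i$. So a nested tower has at least four stages, and one of them has depth at least three.
\end{proof}

\section{Constructing symplectomorphisms from pairs}\label{sec construct}

In this section we prove the following proposition. It allows us to change many stages at once. This is essential, because changing them one at a time may take us outside the K\"ahler cone.

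\begin{proposition}\label{key}
Let $t$ and $t'$ be equivalent towers, and let $J=\{j\mid t'_j\ne\pm t_j\}$. Assume that, for each $j\in J$, the support of $(t_j+t'_j,t_j-t'_j)$ with respect to $t$ is disjoint from $J$. Then for every $\kappa\in C_n\cap C'_n$ there is a symplectomorphism $M(t',\kappa)\to M(t,\kappa)$ that induces the identity in cohomology.
\end{proposition}

We may assume that $t'_j=t_j$ for $j\notin J$. Fix a closed ball $D\subset C_n\cap C'_n$ around the given class. From now on $\kappa$ varies in $D$. Fix a smooth function $w\colon[0,1]\to[0,1]$ that is $0$ near $0$ and $1$ near $1$.

\begin{definition}
A {\bf system at stage $k$} consists of:
\begin{itemize}
\item a family $(\Phi,p)$ of manifolds of dimension $2(n-k)$ over the base $[0,1]\times D$, with coordinates $(\sigma,\kappa)$;
\item a smooth function $\mu(p)$ with values in $V_k$;
\item finitely many pairs of functions $(a_l,b_l)$ on $\Phi$, each labelled by a null pair $(u_l,v_l)$ of rational classes in $V_k$ whose support is disjoint from $J$.
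\end{itemize}
Writing $m=\mu+\sum_l(a_lu_l+b_lv_l)$ and $w=w(\sigma)$, we require the following.
\begin{enumerate}
\item[(S1)] The functions $p$, $a_l$, $b_l$ all commute, except possibly for $a_l$ and $b_l$ with the same $l$.
\item[(S2)] For each $X\in\Hom(\Lambda_k,\Z)$, the maps $\phi_{a_l}^{X(u_l)}$ and $\phi_{b_l}^{X(v_l)}$ preserve $a_l$ and $b_l$, and
$$\phi^1_{X(\mu)}\prod_l\phi_{a_l}^{X(u_l)}\phi_{b_l}^{X(v_l)}=\mathrm{id}.$$
(The factors commute.)
\item[(S3)] There are classes $\mu^0,\mu^1\in V_k$ depending smoothly on $p$, and compact convex sets $Q^0_l,Q^1_l\subset\R^2$ depending continuously on $p$, such that
$$\mu=(1-w)\mu^0+w\mu^1,\qquad(a_l,b_l)\in(1-w)Q^0_l+wQ^1_l.$$
Moreover, for all choices of $(x_l,x'_l)\in Q^i_l$, the class $\mu^i+\sum(x_lu_l+x'_lv_l)$ lies in $C_k$ if $i=0$, and in $C'_k$ if $i=1$.
\item[(S4)] The class of the symplectic form and the integral $\int_\Phi e^m\in\hh^*(B_k;\R)$ do not depend on $\sigma$.
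\item[(S5)] For $\sigma$ near $0$, the fibers form a smooth family of symplectic toric manifolds with polytopes $\Delta_k(t,\kappa)$. The functions $p,a_l,b_l$ are invariant, and $m$ is the function $\kappa_k$ from \eqref{recursion}. The same holds for $\sigma$ near $1$, with $t'$ in place of $t$.
\end{enumerate}
\end{definition}

\begin{remark}\label{normalize}
We record three ways to adjust a system.

(a) It is enough to verify (S3) separately for each value of $p$. Indeed, the cones are open and $\Phi$ is compact. So the data for one value work for nearby values, after we slightly enlarge the sets $Q^i_l$ and add the same small error term to $\mu^0$ and $\mu^1$. Since the cones are convex, we can patch these data with a partition of unity.

(b) We may assume that all $u_l$ and $v_l$ are non-zero. For example, if $v_l=0$, we discard $b_l$, adjoin $a_l$ to $p$, and add $a_lu_l$ to $\mu$. Condition (S3) survives by (a).

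(c) We may rescale $u_l$ and $a_l$ by reciprocal rational constants, and likewise $v_l$ and $b_l$. Given smooth functions $c^0(p)$ and $c^1(p)$, we may translate $Q_l^i$ by $(c^i,0)$ and subtract $c^iu_l$ from $\mu^i$, provided that we add $c=(1-w)c^0+wc^1$ to $a_l$ and subtract $cu_l$ from $\mu$.
\end{remark}

\begin{lemma}\label{step}
If there is a system at stage $k\ge1$, then there is a system at stage $k-1$.
\end{lemma}

\begin{proof}
Assume that all $u_l$ and $v_l$ are non-zero. We mark the data of the new system with a superscript $+$. Let $X_0\in\Hom(\Lambda_k,\Z)$ be the coefficient of $y_k$. Each $X\in\Hom(\Lambda_{k-1},\Z)$ has two integral extensions $X_\pm$ defined by $X_\pm(y_k)=\pm X(t_k)$.

There are two cases. In each we construct the new data and check (S1)--(S3). We then check (S5) and (S4) for both cases together.

\smallskip
{\em Case 1: no support contains $k$.} Then all $u_l,v_l$ lie in $V_{k-1}$. Let $\lambda=X_0(\mu)$ and $\lambda^i=X_0(\mu^i)$. These functions are positive by (S3), and $\phi^1_\lambda=\mathrm{id}$ by (S2). Form the symplectic quotient
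$$\Phi^+=\{(x,z)\in\Phi\times\C^2\mid\pi|z|^2=\lambda(x)\}/S^1.$$
The functions $p,a_l,b_l$ descend to $\Phi^+$. Put $\mu^+=\mu-\lambda y_k$ and $\nu=w\lambda^1/\lambda$. With $h$ and $\psi^\nu$ as in Lemma~\ref{flip}, add one new pair
$$a=\tfrac12\lambda\,h([z]),\qquad b=\tfrac12\lambda\,h(\psi^\nu[z]),\qquad(u,v)=(t_k+t'_k,\,t_k-t'_k).$$
Its support is disjoint from $J$ by assumption, and (S1) is clear.

The function $a$ is induced by $\frac\pi2(|z_1|^2-|z_2|^2)$, so $\phi_a^1=\phi_\lambda^{1/2}$. If $E$ generates $\psi^\nu$, then $b$ is the pullback of $a$ by the time one flow of $\nu\lambda E$. This flow preserves $p$, $a_l$, and $b_l$. Hence $\phi_b^1=\phi_\lambda^{1/2}$ as well. Since $X(u)$ and $X(v)$ are integers with sum $2X(t_k)$, condition (S2) for $X$ follows from the old condition for $X_+$.

For (S3), replace $\mu^i$ by $\mu^i-\lambda^iy_k$. For the new pair, let $Q^0$ and $Q^1$ be small closed neighborhoods of the segments
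$$\{(x,x)\mid|x|\le\lambda^0/2\}\quad\text{and}\quad\{(x,-x)\mid|x|\le\lambda^1/2\}.$$
Since $u+v=2t_k$ and $u-v=2t'_k$, the required classes lie in $C_{k-1}$ and $C'_{k-1}$ by \eqref{cone}. Since $(1-w)\lambda^0=(1-\nu)\lambda$ and $w\lambda^1=\nu\lambda$, Lemma~\ref{flip} with small $\ep$ gives $(a,b)\in(1-w)Q^0+wQ^1$.

\smallskip
{\em Case 2: the supports containing $k$ are those with $l=1,\dots,r$, where $r\ge1$.} Then $k\notin J$, so $t'_k=t_k$. By Lemma~\ref{null} and rescaling, we may assume that $u_l=y_k+s_l$ and $v_l=y_k-s_l$ for $l\le r$. The other null pairs lie in $V_{k-1}$. By (S3),
$$X_0(\mu^i)+\sum_{l\le r}\min_{(x,x')\in Q^i_l}(x+x')>0.$$
So by Remark~\ref{normalize}(c) and a partition of unity, we may assume that $\mu^0,\mu^1\in V_{k-1}$, and that $x+x'>0$ on $Q_l^i$ for all $l\le r$.

For $l\le r$, the values of $\Hom(\Lambda_k,\Z)$ on $u_l$ form a group $\frac1{N_l}\Z$. This group also contains the values on $v_l$, because $u_l+v_l\in\Lambda$. By (S2), $(a_l,b_l)$ is a pair of order $N_l$. Apply Proposition~\ref{band} to it, with $Q=(1-w)Q^0_l+wQ^1_l$ and small $\ep$. We obtain $W_l,\Psi_l,\alpha_l,\beta_l$. Invariant functions on a toric manifold commute, so we can arrange that $\beta_l=\alpha_l+b_l-a_l$ for $\sigma$ near $0$ and $1$.

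Use $\Psi_l$ to glue the top of $W_l$ to the bottom of $W_{l+1}$. This gives a family $W$ of symplectic manifolds with boundary. Define $\Theta\colon W\to W$ by
$$\Theta=T^1\prod_{i<l}\phi_{a_i}^1\phi_{b_i}^1\quad\text{on }W_l.$$
By Proposition~\ref{band}(2), this is compatible with the gluing. Near the bottom of $W_1$, the map $\Theta$ is $T^1$. The same is true near the top of $W_r$, in the chart $\Psi_r$, by (S2) for $X_0$. So both ends of $W/\Theta$ are products of an annulus with $\Phi$. Let $\Phi^+$ be the closed family obtained by collapsing the boundary circles of these annuli, as in the symplectic cut \cite{L}.

Each $W_l$ has two collars on which Proposition~\ref{band}(1) holds, with collar coordinates $\tau$ and $\tau\circ\Psi_l$. Let $\xi$ be a smooth function on $W$ with $|\xi|<\ep$ that vanishes outside these collars, is a function of the collar coordinate on each of them, and equals that coordinate near the boundary of each $W_l$. Put
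$$p^+=(p,\xi),\qquad\mu^+=\mu+2\xi t_k.$$
Keep the pairs with $l>r$. For $l\le r$, put $(u_l^+,v_l^+)=(t_k+s_l,t_k-s_l)$ and
$$(a_l^+,b_l^+)=\begin{cases}
(-b_l,-a_l)&\text{on }W_i\text{ for }i<l,\\
(\alpha_l-\xi,\beta_l-\xi)&\text{on }W_l,\\
(a_l,b_l)&\text{on }W_i\text{ for }i>l.
\end{cases}$$
By parts (1) and (2) of Proposition~\ref{band}, these functions are smooth on $W$, descend smoothly to $\Phi^+$, and satisfy (S1). The new supports are disjoint from $J$ by Lemma~\ref{null}.

To check (S2), fix $X\in\Hom(\Lambda_{k-1},\Z)$, and let $d=X(2t_k)\in\Z$. For $l\le r$, let
$$P_l=X(u_l^+)=-X_-(v_l),\qquad P'_l=X(v_l^+)=-X_-(u_l).$$
These numbers lie in $\frac1{N_l}\Z$, and $P_l+P'_l=d$. By Proposition~\ref{band}(3), on $W_l$ the two factors belonging to the $l$-th pair are
$$\phi_\xi^{-P_l}T^{P_l}\phi_{b_l}^{-P_l}\quad\text{and}\quad\phi_\xi^{-P'_l}T^{P'_l}\phi_{a_l}^{-P'_l}.$$
On $W_l$, the factors belonging to the other pairs are central maps. So every factor preserves all the new functions. The $i$-th pair contributes $\phi_{a_i}^{-P'_i}\phi_{b_i}^{-P_i}$ if $l<i\le r$, and the same map times $(\phi^1_{a_i}\phi^1_{b_i})^d$ if $i<l$. The function $X(\mu^+)$ contributes $\phi_\xi^d\phi^1_{X(\mu)}$. Altogether we obtain $\Theta^d$ times the old product for $X_-$. This is the identity on $\Phi^+$.

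For (S3), add $2\xi t_k$ to $\mu^i$, and for $l\le r$ replace $Q^i_l$ by a small closed neighborhood of $\conv(Q^i_l\cup\overline{Q^i_l})$. By Proposition~\ref{band}(4), these sets bound the new functions if $\ep$ is small. A point $(x,x')\in Q^i_l$ and its reflection $(-x',-x)$ contribute $(x-x')s_l\pm(x+x')t_k$ in place of $(x-x')s_l+(x+x')y_k$. All the numbers $x+x'$ are positive. So for any choice of signs, the total coefficient of $t_k$ is at most the old coefficient of $y_k$ in absolute value. Hence (S3) follows from \eqref{cone}, since the cones are open and convex.

\smallskip
{\em Condition} (S5). In both cases let $\lambda=X_0(m)$. For $\sigma$ near $0$ or $1$, define
$$\tau_k=\tfrac12\lambda+a\ \text{ in Case 1},\qquad\tau_k=\sum_{i<l}(a_i+b_i)+\alpha_l+b_l\ \text{ on $W_l$ in Case 2}.$$
This is a smooth function that ranges from $0$ to $\lambda$. It generates a circle action: it equals $\pi|z_1|^2$ in Case 1, and its time one flow is $\Theta$ in Case 2. The old moment map $(\tau_{k+1},\dots,\tau_n)$ descends to $\Phi^+$ and commutes with $\tau_k$. The resulting torus action is effective, since near $\tau_k=0$ it is the product of the old action with the rotation of a disc. All the new functions are invariant.

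For $\sigma$ near $0$, substituting $b=a$ or $\beta_l=\alpha_l+b_l-a_l$ gives
\begin{equation}\label{moment}
m^+=m-\lambda y_k+(2\tau_k-\lambda)t_k.
\end{equation}
For $\sigma$ near $1$ we get the same formula with $t'_k$; in Case 1 this is because $b=-a$ there. Comparing with \eqref{recursion} proves (S5).

\smallskip
{\em Condition} (S4). If $uv=0$, then $e^{au+bv}=e^{au}+e^{bv}-1$. So $\int e^{m^+}$ only involves the two members of each new pair separately. Their distributions are given by Proposition~\ref{band}(5) in Case 2. In Case 1, both $a$ and $b$ are uniformly distributed on $[-\lambda/2,\lambda/2]$ in the same sense. Therefore, for every $\sigma$, we may compute the integral as if \eqref{moment} held:
$$\int_{\Phi^+}e^{m^+}=\int_\Phi\int_0^\lambda e^{m-\lambda y_k+(2\tau-\lambda)t_k}\,d\tau=\pi_*\int_\Phi e^m.$$
Here $\pi_*\colon\hh^*(B_k;\R)\to\hh^*(B_{k-1};\R)$ is integration over the fiber, and we used that $\pi_*e^{\lambda y_k}=\sinh(\lambda t_k)/t_k$. So the left side is independent of $\sigma$. In particular, so is its degree zero part, the volume of $\Phi^+$.

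The family $\Phi$ is symplectically embedded in $\Phi^+$, as $\{z_1=0\}$ in Case 1 and as the collapsed bottom in Case 2. For $\sigma=0$ this submanifold lies over the facet $\tau_k=0$, so it is a fiber of a bundle $\Phi^+\to\CP^1$. Hence the kernel of $\hh^2(\Phi^+;\R)\to\hh^2(\Phi;\R)$ is spanned by the class dual to $\Phi$, which has square zero. By the old condition (S4), the symplectic class of $\Phi^+$ can only change by a multiple of this class. A non-zero multiple would change the volume. This proves (S4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
There is a system at stage $n$: the fibers are points, there are no pairs, and $\mu=\mu^0=\mu^1=\kappa$. By Lemma~\ref{step}, there is a system at stage $0$. By (S5) and Delzant's theorem, its fibers over $(0,\kappa)$ and $(1,\kappa)$ are $M(t,\kappa)$ and $M(t',\kappa)$.

Parallel transport in $\sigma$ induces a linear automorphism of $V$, which does not depend on $\kappa\in D$. By (S4) it fixes every $\kappa\in D$, so it is the identity. Now fix $\kappa$. The symplectic class is constant in $\sigma$, so Moser's theorem gives a symplectomorphism between the two end fibers that induces this parallel transport.
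\end{proof}

\section{Proof of the main theorem}\label{sec proof}

It remains to check that Proposition~\ref{key} applies to the towers in question.

\begin{theorem}\label{main theorem}
Let $(M,\omega)$ and $(\tM,\tomega)$ be symplectic Bott manifolds, and let $F\colon\hh^*(M;\Z)\to\hh^*(\tM;\Z)$ be a graded ring isomorphism with $F([\omega])=[\tomega]$.
\begin{enumerate}
\item There is a diffeomorphism $f\colon\tM\to M$ inducing $F$ such that $f^*\omega$ and $\tomega$ are joined by a path of symplectic forms.
\item If $M$ is unnested, then $f$ can be chosen to be a symplectomorphism.
\end{enumerate}
\end{theorem}

We first compare two reduced towers.

\begin{lemma}\label{compare towers}
Let $t$ and $t'$ be equivalent reduced towers. If $t$ is not nested, then they satisfy the hypothesis of Proposition~\ref{key}.
\end{lemma}

\begin{proof}
Fix $j\in J$. We claim that $t'_j$ is an alternative. Applying Lemma~\ref{null} to the integral classes $t_j\pm t'_j$ gives
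\begin{equation}\label{roots}
t_j=ay_k+bs,\qquad t'_j=by_k+as,
\end{equation}
where $s\in V_{k-1}$, $s^2=t_k^2$, and $a\pm b$ are non-zero integers. Since both towers are reduced, $a$ and $b$ are non-zero. So it is enough to show that $s\neq0$.

Suppose that $s=0$. By reducedness, $2a$ and $2b$ are odd. Since $2ay_k$ and $2y_k$ are integral, so is $y_k$, and hence so are $t_k$ and $t'_k$. These two classes have square zero, so by Lemma~\ref{depth} they are integer multiples of basis elements. By reducedness, they vanish. Reducedness now forces $|a|=|b|=\frac12$, which contradicts $a\ne\pm b$. This proves the claim.

Now assume that some $j\in J$ lies in the support of the alternative $t'_i$ for some $i\in J$, and choose the least such $j$. Since $t$ is not nested, $j$ is not resonant. So the support of $t'_j$ is $\{k\}$, and $s=\pm t_k$ in \eqref{roots}. By minimality, $k\notin J$, so $s=\pm t'_k$ as well. Since both towers are reduced, $|a|\le|b|$ and $|b|\le|a|$. Again this contradicts $a\neq\pm b$.
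\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
The support of $(t_j+t'_j,t_j-t'_j)$ consists of indices less than $j$. So Proposition~\ref{key} always applies to equivalent towers that differ at only one stage.

For (1), Proposition~\ref{common} lets us assume that $M=M(t,\kappa)$ and $\tM=M(t',\kappa)$, where $t$ and $t'$ are equivalent and $F$ is the identity. The towers $(t'_1,\dots,t'_j,t_{j+1},\dots,t_n)$, for $0\le j\le n$, are all equivalent. By \eqref{cone}, the class $\kappa_0=\sum\ell_jy_j$ is K\"ahler for all of them if $\ell_1\gg\dots\gg\ell_n>0$. Changing one stage at a time, we obtain a symplectomorphism $M(t',\kappa_0)\to M(t,\kappa_0)$ that induces the identity. On each of the two complex manifolds, the K\"ahler forms in the classes $\kappa$ and $\kappa_0$ are joined by a segment of K\"ahler forms. This proves (1).

For (2), by Lemma~\ref{reduce} and the case of a single stage, we may assume that both towers are reduced and that the tower of $M$ is not nested. These properties do not depend on the numbering of the stages. So by Proposition~\ref{common} we may also assume that the towers are equivalent and that $F$ is the identity. Now apply Lemma~\ref{compare towers} and Proposition~\ref{key}.
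\end{proof}

\begin{remark}\label{open}
For nested towers, the proof of (1) still gives a symplectomorphism whenever the class is K\"ahler for all the intermediate towers. These classes form a non-empty open convex cone, but it may be smaller than $C_n\cap C'_n$. For example, let $s=4y_1+y_2$ and
$$t=(0,\,0,\,2y_1+2y_2,\,2y_3+s),\qquad t'=(0,\,0,\,y_1+4y_2,\,y_3+2s).$$
These towers are equivalent, and $\kappa=11y_1+15y_2+3y_3+y_4$ is K\"ahler for both. It is not K\"ahler for either of the towers obtained by changing only one stage. Moreover, $J=\{3,4\}$ and the support of $(t_4+t_4',t_4-t_4')$ contains $3$, so Proposition~\ref{key} does not apply. We do not know whether $M(t,\kappa)$ and $M(t',\kappa)$ are symplectomorphic. By (1), no invariant of symplectic deformation can distinguish them.
\end{remark}

\begin{thebibliography}{CLMP}

\bibitem[CLMP]{CLMP} Y.~Cho, E.~Lee, M.~Masuda, and S.~Park, \emph{Unique toric structure on a Fano Bott manifold}, arXiv:2005.02740.

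\bibitem[CHJ]{CHJ} S.~Choi, T.~Hwang, and H.~Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. (2025); arXiv:2202.10920.

\bibitem[CM]{CM} S.~Choi and M.~Masuda, \emph{Classification of $\Q$-trivial Bott manifolds}, J. Symplectic Geom. \textbf{10} (2012), 447--461.

\bibitem[CMM]{CMM} S.~Choi, M.~Masuda, and S.~Murai, \emph{Invariance of Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 965--986.

\bibitem[De]{De} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem[Fa]{Fa} A.~Fanoe, \emph{Toric structures on symplectic bundles of projective spaces}, arXiv:1202.3422.

\bibitem[Fo]{Fo} S.~Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. \textbf{4} (1995), 5--45.

\bibitem[FGIL]{FGIL} X.~Fu, T.~Gong, S.~O.~Ivanov, and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

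\bibitem[GK]{GK} M.~Grossberg and Y.~Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. \textbf{76} (1994), 23--58.

\bibitem[I]{I} H.~Ishida, \emph{Filtered cohomological rigidity of Bott towers}, Osaka J. Math. \textbf{49} (2012), 515--522.

\bibitem[LM]{LM} F.~Lalonde and D.~McDuff, \emph{Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, II}, Invent. Math. \textbf{122} (1995), 35--69.

\bibitem[L]{L} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[MP]{MP} M.~Masuda and T.~Panov, \emph{Semifree circle actions, Bott towers, and quasitoric manifolds}, Mat. Sb. \textbf{199} (2008), no.~8, 95--122.

\bibitem[MS]{MS} M.~Masuda and D.~Y.~Suh, \emph{Classification problems of toric manifolds via topology}, Toric topology, Contemp. Math. \textbf{460} (2008), 273--286.

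\bibitem[McD1]{McD1} D.~McDuff, \emph{Examples of symplectic structures}, Invent. Math. \textbf{89} (1987), 13--36.

\bibitem[McD2]{McD2} D.~McDuff, \emph{The topology of toric symplectic manifolds}, Geom. Topol. \textbf{15} (2011), 145--190.

\bibitem[PT]{PT} M.~Pabiniak and S.~Tolman, \emph{Symplectic cohomological rigidity via toric degenerations}, arXiv:2002.12434.

\end{thebibliography}

\end{document}
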